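\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cyc}{\mathsf{C}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\si}{\boldsymbol{\sigma}}
\newcommand{\Find}{F^{\mathrm{ind}}}
\newcommand{\tS}{t_{\mathrm{S}}}
\newcommand{\tD}{t_{\mathrm{D}}}
\newcommand{\PS}{P_{\mathrm{S}}}
\newcommand{\PD}{P_{\mathrm{D}}}
\newcommand{\st}[1]{\mathrm{#1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Direct Proof of Stability for Localized Frequency Synchrony]{Heteroclinic Cycles of Localized Frequency Synchrony: A Direct Proof of Their Stability Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coupled populations of two phase oscillators each can switch between states of localized frequency synchrony along heteroclinic cycles. Bick and Lohse determined when such a cycle is stable for three populations. They also computed its stability indices for four populations, where two cycles form a network. Their proofs rest on linearization and on the spectral theory of transition matrices. Here we give short, self-contained proofs of both results. Two products of sines and cosines decide stability for three populations, and a third product describes the local basin for four. No nonresonance condition is needed, and the completely unstable alternative in the four-population theorem turns out not to occur.
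\end{abstract}

\maketitle

\section{Introduction}

Identical oscillators that are grouped into populations need not share one frequency. With suitable coupling, the populations take turns at being fast and slow, and this switching follows heteroclinic cycles~\cite{Bick1,Bick2}. For four populations, two such cycles can share connections, much as in the network of Kirk and Silber~\cite{KS}.

A cycle in such a network is not asymptotically stable, but it may still attract a cusp-shaped set of positive measure~\cite{Mel,Pod}. The stability index of Podvigina and Ashwin~\cite{PA} measures the thickness of this set. Bick and Lohse~\cite[Theorem~4.2]{BL} computed the indices for four populations, building on their stability criterion for three~\cite[Theorem~3.7]{BL}. They linearize the flow under nonresonance conditions, construct return maps, and analyze the eigenvectors of products of transition matrices. They then apply the general theorem of Garrido-da-Silva and Castro~\cite{GC}, which in turn draws on~\cite{Pod}.

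In this paper we prove both theorems from two elementary lemmas. The main step is to write down one function~$W$, a product of powers of the distances to invariant faces. It changes only by a bounded factor along four consecutive saddles and decreases at the other two. A point near the cycle is attracted if $W$ is small, and it escapes if $W$ is large, so the indices can be read off from the exponents of~$W$. We use no linearization and no general stability theorem, and we never iterate a return map.

Products of this kind are the average Lyapunov functions of Hofbauer~\cite{Hof}; see also~\cite[Chapter~17]{HS}. That idea is the basis of our argument. Estimating logarithms of coordinates by the times spent near the saddles is also standard, see for example~\cite{HS,PR}, and the exponents of~$W$ are numbers that already appear in~\cite{BL}. The three-population cycle has the same shape as the cycle in Jordan's game~\cite{GH}. For replicator dynamics, Biggar and Papadimitriou~\cite{BP} recently showed that cycles of edges without outgoing edges are attractors; the four-population cycle does have an outgoing edge. What we add is the choice of a product that bounds the local basin from both sides.

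The paper is organized as follows. Section~\ref{sec:prelim} introduces the model and proves the two lemmas. Section~\ref{sec:three} treats three populations, and Section~\ref{sec:four} proves the main theorem, on four populations. We close with some comments in Section~\ref{sec:disc}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Heteroclinic cycles and stability indices}

Let $\Cyc$ be a heteroclinic cycle with equilibria $\xi_q$ and connections $[\xi_q\to\xi_{q+1}]$, indexed cyclically. For $\rho>0$, the \emph{local basin} $\B_\rho$ consists of the points whose forward trajectories stay within distance $\rho$ of $\Cyc$ and converge to~$\Cyc$. The cycle is \emph{fragmentarily asymptotically stable (f.a.s.)} if every $\B_\rho$ has positive Lebesgue measure, and \emph{completely unstable} otherwise~\cite{Pod}.

For $p\in\Cyc$, let $\Sigma_{\eps,\rho}$ be the fraction of the $\eps$-ball about $p$ that lies in~$\B_\rho$. The \emph{(local) stability index}~\cite{PA} at $p$ is $\si_+-\si_-$, where
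\[
\si_-=\lim_{\rho\to0}\lim_{\eps\to0}\frac{\log\Sigma_{\eps,\rho}}{\log\eps},\qquad
\si_+=\lim_{\rho\to0}\lim_{\eps\to0}\frac{\log(1-\Sigma_{\eps,\rho})}{\log\eps},
\]
and $\log 0=-\infty$. We write $\si_q$ for the index on $[\xi_{q-1}\to\xi_q]$.

For $0\neq\beta\in\R^3$ put
\[
G(\beta)=\frac{\max(0,-\beta_1-\beta_2-\beta_3)}{\max(0,\beta_1,\beta_2,\beta_3)}\in[0,+\infty],
\qquad \Find(\beta)=G(-\beta)-G(\beta).
\]
This is the function $\Find$ of~\cite{GC,BL}, with its five cases written as one. The next lemma explains where it comes from. Throughout, $A$ denotes a positive constant that may change from line to line.

\begin{lem}\label{lem:vol}
Let $c>0$. As $\eps\to0$, the fraction of $(0,\eps)^3$ on which $y^\beta:=y_1^{\beta_1}y_2^{\beta_2}y_3^{\beta_3}<c$ is $\eps^{G(\beta)+o(1)}$. If $G(\beta)=+\infty$, it is eventually zero.
\end{lem}

\begin{proof}
Put $L=-\log\eps$ and $G=G(\beta)$. For $y$ uniform in $(0,\eps)^3$, the variables $E_i=\log(\eps/y_i)$ are independent standard exponentials, and the event in question is
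\[
\textstyle\sum_i\beta_iE_i>-L\sum_i\beta_i-\log c .
\]
If no $\beta_i$ is positive, this is impossible for large~$L$. Otherwise let $\beta_j$ be the largest entry. For a large constant $A$, the event occurs whenever $E_j>GL+A$ and the other two $E_i$ are below~$1$. So its probability is at least a constant times~$\eps^G$, which settles the case $G=0$. If $G>0$, the event forces $E_1+E_2+E_3>GL-A$, which has probability $O(L^2\eps^G)$.
\end{proof}

\subsection{Coupled populations of phase oscillators}

Consider $M$ populations with phases $\theta_{\sigma,1},\theta_{\sigma,2}$, and set $\psi_\sigma=\theta_{\sigma,2}-\theta_{\sigma,1}$ and $x_\sigma=\sin^2(\psi_\sigma/2)$. With $\vartheta=\theta_{\sigma,3-k}-\theta_{\sigma,k}$, the equations of~\cite{BL} can be written as
\[
\dot\theta_{\sigma,k}=\omega+\sin(\vartheta+\alpha)-r\sin(2(\vartheta+\alpha))
+K\cos(\vartheta+\alpha)\sum_{\tau}K_{\sigma\tau}x_\tau .
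\]
For $M=4$ the coupling matrix is
\[
(K_{\sigma\tau})=\begin{pmatrix}0&-1&1&1\\ 1&0&-1&-1\\ -1&1+\delta&0&-1\\ -1&1-\delta&-1&0\end{pmatrix},
\]
and for $M=3$ it is the upper left $3\times3$ block with $\delta=0$. Put
\[
s=2K\sin\alpha,\qquad \tS=4r\cos2\alpha-2\cos\alpha,\qquad \tD=4r\cos2\alpha+2\cos\alpha .
\]
Subtracting the two equations of population $\sigma$ gives
\begin{equation}\label{eq:psi}
\dot\psi_\sigma=f_\sigma\sin\psi_\sigma,\qquad
f_\sigma=\tS(1-x_\sigma)-\tD x_\sigma+s\sum_\tau K_{\sigma\tau}x_\tau .
\end{equation}

Each reflection $\psi_\sigma\mapsto-\psi_\sigma$ is a symmetry, so we work in the invariant cube $[0,\pi]^M$. On the torus, a cycle is understood together with its mirror images; this does not affect volume fractions. The vertices of the cube are equilibria. We name them by words in $\st S$ (synchronized, $\psi_\sigma=0$) and $\st D$ (splay phase, $\psi_\sigma=\pi$).

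The \emph{rate} of a positive function $V$ is $\Lambda_V=\dot V/V$. By~\eqref{eq:psi},
\begin{equation}\label{eq:rates}
\Lambda_{\sin(\psi_\sigma/2)}=(1-x_\sigma)f_\sigma,\qquad
\Lambda_{\cos(\psi_\sigma/2)}=-x_\sigma f_\sigma .
\end{equation}
Hence the rate of any product of powers of these functions extends smoothly to the closed cube.

\subsection{Trajectories near a cycle of edges}

Near a vertex we use the coordinates $y_1,\dots,y_M$, where $y_\sigma$ is whichever of $\sin(\psi_\sigma/2)$ and $\cos(\psi_\sigma/2)$ vanishes there. Their rates at the vertex are its eigenvalues.

Let $\Cyc$ be a cycle of edges through distinct hyperbolic vertices~$\xi_q$. Fix disjoint \emph{boxes} $N_q=\{y_1,\dots,y_M\le b\}$ about them, so small that no $\Lambda_{y_\sigma}$ vanishes on~$N_q$. For a given trajectory, let $T_q(t)$ be the time spent in $N_q$ during $[0,t]$.

\begin{lem}\label{lem:pass}
Let $h$ be a smooth function on the cube. For every sufficiently thin neighborhood $U$ of $\Cyc$ there is a constant $A$ such that each trajectory has the following properties as long as it stays in~$U$.
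\begin{itemize}
\item[(a)] It visits the boxes in cyclic order, and each transfer to the next box takes time at most~$A$. If it stays in $U$ forever, then $\sum_qT_q(t)\to\infty$; if it also lies in the open cube, it visits every box infinitely often and every $T_q(t)\to\infty$.
\item[(b)] Over any time interval spent in $N_q$, we have $\int|h-h(\xi_q)|\ud t\le A$.
\item[(c)] If $h(\xi_q)\le0$ for all $q$, with at least one strict inequality, then
\[
\int_0^t h\le A+\frac12\sum_q h(\xi_q)\,T_q(t).
\]
\end{itemize}
\end{lem}

\begin{proof}
In $N_q$ each $y_\sigma$ is monotone, and $|\dot y_\sigma|\ge\kappa y_\sigma$ for some $\kappa>0$. So $\int y_\sigma\ud t\le1/\kappa$ over any stay in~$N_q$. Since $|h-h(\xi_q)|\le A\sum_\sigma y_\sigma$ there, (b) follows.

A thin $U$ meets the boundary of $N_q$ only near the incoming edge, where the flow points inward, and near the outgoing edge, where it points outward. By continuous dependence, a trajectory outside the boxes follows an edge to the next box in bounded time. In the open cube it cannot stay in one box forever, because the coordinate along the outgoing edge grows exponentially. On entry this coordinate is as small as we please if $U$ is thin, and its rate is bounded. So all completed visits are as long as we please. This proves~(a).

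By (a) and (b), $\int_0^th$ exceeds $\sum_qh(\xi_q)T_q(t)$ by at most a constant $A_0$ for each full or partial turn around~$\Cyc$, and $A_0$ does not grow when $U$ shrinks. Let $h(\xi_j)<0$, and take $U$ so thin that completed visits last longer than $2A_0/|h(\xi_j)|$. Then $\frac12h(\xi_j)T_j(t)$ absorbs the errors of all but a bounded number of turns, which gives~(c).
\end{proof}

\section{Three Coupled Oscillator Populations}\label{sec:three}

\subsection{The heteroclinic cycle}

Let $M=3$. We list six vertices $\xi_q$ and six functions $w_q$, with indices modulo~$6$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
q&1&2&3&4&5&6\\\hline
\xi_q&\st{SDS}&\st{SDD}&\st{SSD}&\st{DSD}&\st{DSS}&\st{DDS}\\
w_q&\sin\frac{\psi_3}2&\cos\frac{\psi_2}2&\sin\frac{\psi_1}2&\cos\frac{\psi_3}2&\sin\frac{\psi_2}2&\cos\frac{\psi_1}2
\end{array}
\]
The coordinates at $\xi_q$ are $w_q,w_{q+1},w_{q+2}$, and the other three $w_j$ equal $1$ there. Denote the rates of these coordinates at $\xi_q$ by $e_q$, $t_q$, $-c_q$, respectively. By~\eqref{eq:rates},
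\[
(e_q,t_q,c_q)=\begin{cases}(s+\tS,\ \tD,\ s-\tS)&\text{for $q$ odd,}\\ (s+\tD,\ \tS,\ s-\tD)&\text{for $q$ even.}\end{cases}
\]
From now on we make the existence assumption of~\cite{Bick2,BL}, which reads
\begin{equation}\label{eq:exist}
|\tS|<s,\qquad |\tD|<s.
\end{equation}
On the edge from $\xi_q$ to $\xi_{q+1}$, the $f_\sigma$ of the moving population is affine in~$x_\sigma$. Up to a common sign, its end values are $e_q>0$ and $c_{q+1}>0$. So the edge is a connection $[\xi_q\to\xi_{q+1}]$, and the six edges form a cycle~$\Cyc$.

\subsection{Stability of the cycle}

The cycle consists of the points where some population is synchronized and some population is in splay phase. In other words, it is the common zero set of
\[
\PS=w_1w_3w_5=\prod_{\sigma=1}^3\sin\frac{\psi_\sigma}2,\qquad
\PD=w_2w_4w_6=\prod_{\sigma=1}^3\cos\frac{\psi_\sigma}2 .
\]

\begin{thm}[{\cite[Theorems~3.5 and~3.7]{BL}}]\label{thm:three}
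The cycle $\Cyc$ is asymptotically stable if $\tS,\tD<0$, and completely unstable otherwise.
\end{thm}

\begin{proof}
The coupling matrix is skew-symmetric with zero column sums, so the coupling cancels when we add up~\eqref{eq:rates}:
\begin{align*}
\Lambda_{\PS}&=\textstyle\sum_\sigma\big(\tS(1-x_\sigma)^2-\tD\, x_\sigma(1-x_\sigma)\big),\\
\Lambda_{\PD}&=\textstyle\sum_\sigma\big(\tD\, x_\sigma^2-\tS\, x_\sigma(1-x_\sigma)\big).
\end{align*}
At each $\xi_q$ the first rate is $\tS$ or $2\tS$, and the second is $\tD$ or~$2\tD$.

Let $\tS,\tD<0$ and $P=\PS+\PD$. Lemma~\ref{lem:pass}(c), applied to both rates, gives $P(t)\le Ae^{-\kappa\sum_qT_q(t)}P(0)$ with $\kappa>0$, as long as the trajectory stays in~$U$. The sublevel sets of $P$ form a neighborhood basis of~$\Cyc$. Hence trajectories that start close to $\Cyc$ stay close, and by Lemma~\ref{lem:pass}(a) they converge to~$\Cyc$.

If $\tS\ge0\ge\tD$, then $\PS$ never decreases, and if $\tD\ge0\ge\tS$, then $\PD$ never decreases. If $\tS,\tD>0$, then Lemma~\ref{lem:pass}(c) for $h=-\Lambda_{\PS}$ gives $\PS(t)\ge e^{-A}\PS(0)$ in~$U$. In none of these cases can a trajectory in the open cube converge to~$\Cyc$.
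\end{proof}

\begin{rem}
For $\cos2\alpha<0$, the condition $\tS,\tD<0$ means $r>|\cos\alpha|/(2-4\cos^2\alpha)$. In the arXiv version of~\cite{BL} this denominator is printed with the opposite sign; the proof there works with $\tS,\tD<0$.
\end{rem}

\section{Four Coupled Oscillator Populations}\label{sec:four}

\subsection{The heteroclinic network}

Let $M=4$ and keep assumption~\eqref{eq:exist}. For $\delta=0$, each of the faces $\psi_3=0$ and $\psi_4=0$ carries the system of Section~\ref{sec:three}. The inequalities $e_q,c_q>0$ persist for small $|\delta|$, so we obtain a network of two cycles:
\[
\begin{array}{ccccc}
\st{DSSD}&\to&\st{DSSS}&\leftarrow&\st{DSDS}\\
\uparrow&&\downarrow&&\uparrow\\
\st{SSSD}&&\st{DDSS}&&\st{SSDS}\\
\uparrow&&\downarrow&&\uparrow\\
\st{SDSD}&\leftarrow&\st{SDSS}&\to&\st{SDDS}
\end{array}
\]
Exchanging populations $3$ and $4$ and replacing $\delta$ by $-\delta$ exchanges the cycles. It therefore suffices to study the cycle $\Cyc$ in the face $\psi_4=0$.

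We keep the notation $\xi_q,w_q,e_q,c_q,t_q,\PS,\PD$. There is one new coordinate $z=\sin(\psi_4/2)$, whose rate at $\xi_q$ we call~$t_q^\perp$. From~\eqref{eq:rates} we read off
\begin{equation}\label{eq:table}
\begin{array}{c|c|llll}
q&\xi_q&e_q&c_q&t_q&t_q^\perp\\\hline
1&\st{SDSS}&s+\tS+s\delta&s-\tS&\tD&\tS+s-s\delta\\
2&\st{SDDS}&s+\tD&s-\tD+s\delta&\tS&\tS-s\delta\\
3&\st{SSDS}&s+\tS&s-\tS&\tD&\tS-s\\
4&\st{DSDS}&s+\tD&s-\tD&\tS&\tS-2s\\
5&\st{DSSS}&s+\tS&s-\tS&\tD&\tS-s\\
6&\st{DDSS}&s+\tD&s-\tD&\tS+s\delta&\tS-s\delta
\end{array}
\end{equation}

\subsection{Stability indices of the cycles}

Put $a_q=c_q/e_q$, $b_q=-t_q/e_q$ and $b_q^\perp=-t_q^\perp/e_q$. As in~\cite{BL}, set $\mu_1=b_1^\perp$, $\nu_1=0$, and
\begin{equation}\label{eq:rec}
\mu_q=b_q\mu_{q+1}+a_q\nu_{q+1}+b_q^\perp,\qquad \nu_q=\mu_{q+1}\qquad(q=6,5,\dots,2),
\end{equation}
where the index $7$ means~$1$. The transition matrices, which we need only to match the statement in~\cite{BL}, are
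\[
\M_q=\begin{pmatrix}b_q&1&0\\ a_q&0&0\\ b_q^\perp&0&1\end{pmatrix},\qquad
\M^{(2)}=\M_1\M_6\M_5\M_4\M_3\M_2 .
\]
\emph{Condition}~(C) says that the dominant eigenvalue of $\M^{(2)}$ has an eigenvector with positive entries.

Under the hypotheses below, Theorem~4.2 of~\cite{BL} is a dichotomy: if (C) holds, then $\Cyc$ is f.a.s.\ with indices~\eqref{eq:index}, and if (C) fails, then $\Cyc$ is completely unstable. The following theorem contains this statement, since it shows that the first case always applies.

\begin{thm}\label{thm:main}
Fix $\alpha,K,r$ satisfying~\eqref{eq:exist}. Let $|\delta|$ be sufficiently small, and suppose that $\Cyc$ is asymptotically stable within the face $\psi_4=0$. Then condition~\textup{(C)} holds, $\Cyc$ is f.a.s., and
\begin{equation}\label{eq:index}
\si_q=\Find(\mu_q,\nu_q,1)>-\infty,\qquad q=1,\dots,6 .
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: Signs.}
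For every $\delta$, the edges $\st S\psi\st{SS}$ and $\psi\st{DDS}$ both carry the equation $\dot\psi=(\tS(1-x)-\tD x)\sin\psi$, where $x=\sin^2(\psi/2)$. The first edge meets $\Cyc$ only at $\psi=\pi$, and the second only at $\psi=0$. By hypothesis, both endpoints therefore attract for this equation. Its affine factor is then negative near $x=0$ and positive near $x=1$, so $\tS,\tD<0$.

For $\delta=0$, table~\eqref{eq:table} gives $b_1^\perp=-1$, $b_6^\perp=b_6$ and $b_5^\perp=a_5$. Hence $\mu_1=-1$ and $\mu_6=\mu_5=0$, and~\eqref{eq:rec} makes $\mu_4,\mu_3,\mu_2$ positive. By continuity, for small $|\delta|$ we have
\begin{equation}\label{eq:signs}
\begin{gathered}
c_q>e_q>0>t_q\ \text{ for all }q,\qquad t_q^\perp<0\ \text{ for }q\ne1,\\
\mu_1<0<\mu_2,\mu_3,\mu_4 .
\end{gathered}
\end{equation}
In particular, all $\xi_q$ are hyperbolic.

By~\eqref{eq:rec}, the last row of $\M^{(2)}$ is $(\mu_2,\mu_3,1)$, and its last column is $(0,0,1)^{\mathsf T}$. Its upper left $2\times2$ block is positive and has determinant $a_1\cdots a_6>1$. The block thus has a dominant eigenvalue $\lambda>1$ with a positive eigenvector $(u_1,u_2)$. Appending $(\mu_2u_1+\mu_3u_2)/(\lambda-1)>0$ gives a dominant eigenvector of~$\M^{(2)}$, so (C) holds.

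\smallskip
\emph{Step 2: Three products.}
On the open cube, define
\[
W=z\,w_4^{\mu_4}\,w_5^{\mu_5}\,w_6^{\mu_6}\,w_1^{\mu_1}.
\]
The rate of a product $z\prod_jw_j^{m_j}$ at $\xi_q$ is $e_q(m_q-b_qm_{q+1}-a_qm_{q+2}-b_q^\perp)$. So~\eqref{eq:rec} and~\eqref{eq:signs} give
\begin{equation}\label{eq:W}
\begin{gathered}
\Lambda_W(\xi_q)=0\quad\text{for }q=4,5,6,1,\\
\Lambda_W(\xi_2)=t_2^\perp-c_2\mu_4<0,\qquad \Lambda_W(\xi_3)=-e_3\mu_3<0 .
\end{gathered}
\end{equation}
The rates of $\PS$ and $\PD$ at $\xi_q$ are $e_q-c_q$ and $t_q$ in some order, so they are negative. Thus Lemma~\ref{lem:pass}(c) applies to the rates of all three functions.

Let $p$ be a point of $[\xi_{q-1}\to\xi_q]$. Choose the boxes so that they miss~$p$, and let $U$ be thin enough for the three rates. In Steps~3 and~4 all trajectories lie in the open cube.

\smallskip
\emph{Step 3: Points with small $W$ are attracted.}
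While a trajectory stays in~$U$, Lemma~\ref{lem:pass} gives $V(t)\le AV(0)$ for $V=\PS,\PD,W$. If it stays forever, all three tend to zero.

It remains to control~$z$. In $N_1$ the functions $w_4,w_5,w_6$ are bounded away from zero and $w_1^{\mu_1}\ge1$, so $z\le AW$ there. In the other boxes $z$ decreases, and during a transfer it changes by a bounded factor. Hence $z(t)\le AW(t')$, where $t'\le t$ is the last time spent in~$N_1$, and $z(t)\le Az(0)$ if there is no such time.

The function $P=\PS+\PD+z$ vanishes exactly on~$\Cyc$. We have shown that
\[
P(t)\le A\big(P(0)+W(0)\big)
\]
while the trajectory stays in~$U$, and that $P(t)\to0$ if it stays forever. Given $\rho>0$, choose $d>0$ so that $\{P\le d\}$ lies in $U$ and within distance $\rho$ of~$\Cyc$. If $P(0)+W(0)$ is small enough, then $P$ never reaches~$d$. So there is a $c>0$ with
\begin{equation}\label{eq:inner}
\{P+W<c\}\subset\B_\rho .
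\end{equation}

\smallskip
\emph{Step 4: Points with large $W$ escape.}
Let $q\in\{4,5,6,1\}$, and let $\rho$ be so small that the $\rho$-neighborhood of $\Cyc$ lies in~$U$. Take a point of $\B_\rho$ near~$p$. By Lemma~\ref{lem:pass}(a), its trajectory passes through $N_q,\dots,N_1$ in turn and leaves $N_1$ through the side $w_1=b$. At that moment $W\le A$. By~\eqref{eq:W} and Lemma~\ref{lem:pass}(a),(b), $\log W$ has changed by a bounded amount on the way. So $W$ is bounded on the part of $\B_\rho$ near~$p$.

\smallskip
\emph{Step 5: The indices.}
Put $y=(w_q,w_{q+1},z)$ and $\beta=(\mu_q,\nu_q,1)$. The entries of $y$ vanish at~$p$, and the other $w_j$ do not. We claim that for every small $\rho$ there are $c,A>0$ such that, near $p$ and in the open cube,
\begin{equation}\label{eq:cusp}
\{y^\beta<c\}\subset\B_\rho\subset\{y^\beta<A\}.
\end{equation}
For $q\in\{4,5,6,1\}$, the ratio $W/y^\beta$ is bounded above and below near~$p$, and $P(p)=0$. So the claim follows from Steps~3 and~4. For $q=2$ and $q=3$, the function $W$ is comparable to $z$ and to $zw_4^{\mu_4}$, respectively, and all entries of $\beta$ are positive. So both $W$ and $y^\beta$ tend to zero at~$p$, and by~\eqref{eq:inner} each of the three sets contains all points near~$p$.

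Together with the position along the edge, $y$ is a smooth coordinate system at~$p$. An $\eps$-ball lies between two coordinate cubes of comparable size, and constant factors do not affect the exponents $\si_\pm$. Applying Lemma~\ref{lem:vol} to~\eqref{eq:cusp} and to its complement therefore gives $\si_-=G(\beta)$ and $\si_+=G(-\beta)$. Since $\beta_3=1$, the number $G(\beta)$ is finite. This proves~\eqref{eq:index} and shows that every $\B_\rho$ has positive measure.
\end{proof}

\begin{rem}
The indices are easy to evaluate. From~\eqref{eq:table} and~\eqref{eq:rec},
\[
1+\mu_1=\frac{2s\delta}{e_1},\qquad \mu_6=\frac{2s^2\delta}{e_1e_6},\qquad \mu_5=b_5\mu_6+a_5(1+\mu_1),
\]
and all three numbers have the sign of~$\delta$. On the two connections shared with the other cycle we obtain
\[
\si_1=\frac{2s\delta}{s+\tS-s|\delta|},\qquad \si_6=\Big(1+\frac{s}{s+\tD}\Big)\si_1 .
\]
Moreover, $\si_2=\si_3=+\infty$. The indices $\si_4$ and $\si_5$ equal $+\infty$ for $\delta\ge0$, and they are finite and positive for small $\delta<0$. This agrees with the numerical findings in~\cite[Figure~3]{BL}.
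\end{rem}

\section{Discussion}\label{sec:disc}

The inclusions~\eqref{eq:cusp} say that, near the connections, the local basin is cut out by one inequality between powers of the coordinates, up to a constant. Only the first passage through $\st{SDSS}$ matters, because $W$ and the distance to the cycle within its face decrease from one turn to the next. This is why no spectral analysis is required.

The smallness of $\delta$ enters only through the inequalities~\eqref{eq:signs}, so the conclusions of Theorem~\ref{thm:main} hold whenever these do. We make no claim for other values of~$\delta$. The proof also depends on having two oscillators per population, since then every connection of the cycle is an edge of a cube. It would be interesting to know whether similar products describe the local basins for larger populations, where the connections can have higher dimension~\cite{Bick2}.

\end{document}
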